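\documentclass{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp bounds for matching-critical hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a hypergraph of rank $r$ with matching number $t$, in which shrinking any edge increases the matching number. How many vertices can it have? Gallai showed that the answer for $r=2$ is $3t$, and Lov\'asz conjectured in 1975 that the answer is linear in $t$ for every fixed $r$.

We disprove this conjecture for every $r\ge 3$, showing that the correct order is $t^{r-1}$. More precisely, we determine the answer for all $r$ and $t$ up to an absolute constant factor: it is $\Theta\big(\binom{rt+r-2}{r-1}\big)$. The constructions build on an idea of Pohoata, Sauermann and Zakharov for rainbow matchings. The same idea also gives a short disproof of a conjecture of Aharoni, Briggs, Kim and Kim on rainbow independent sets.
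\end{abstract}

\section{Introduction}

A classical way to study a parameter of graphs or hypergraphs is to examine the objects that are critical for it. For matchings in graphs, this leads to Gallai's factor-critical graphs, on which much of matching theory rests. This paper concerns the corresponding objects for matchings in hypergraphs.

A \emph{hypergraph} $H$ is a finite family of non-empty finite sets, called edges. Its vertices are the elements of its edges, and its \emph{rank} is the largest size of an edge. A \emph{matching} is a family of pairwise disjoint edges, and $\nu(H)$ denotes the largest size of a matching. We call $H$ \emph{$\nu$-critical} if replacing any one edge by any non-empty proper subset of it increases $\nu(H)$. Every hypergraph can be shrunk to a $\nu$-critical one with the same matching number.

The following problem was studied by Lov\'asz \cite{lovasz}.

\begin{problem}\label{problem}
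How many vertices can a $\nu$-critical hypergraph of rank at most $r$ and matching number $t$ have?
\end{problem}

Let $v(r,t)$ denote the maximum. A theorem of Gallai \cite{gallai} gives $v(2,t)=3t$, which is attained by $t$ disjoint triangles. Lov\'asz conjectured that for every fixed $r$ the function $v(r,t)$ is bounded by a constant multiple of $t$ (see also \cite{furedi,tuza}). We show that this fails as soon as $r\ge 3$.

\begin{theorem}\label{thm-fixed}
For every fixed $r\ge 3$, we have $v(r,t)=\Theta(t^{r-1})$ as $t\to\infty$.
\end{theorem}

Our examples of rank three are $3$-uniform, so the conjecture is also false when restricted to uniform hypergraphs.

Lov\'asz \cite{lovasz} proved that $v(r,t)\le \frac r2\binom{rt+r-1}{r}$, and Tuza \cite{tuza} improved this to $v(r,t)<\binom{rt+r}{r}$ by the set-pair method. For fixed $r$ both bounds are of order $t^r$, and we know of no earlier superlinear lower bound. In the case $t=1$ of intersecting families, a construction of Erd\H{o}s and Lov\'asz \cite{erdos-lovasz} and an upper bound of Tuza \cite{tuza} show that $v(r,1)$ is of order $\binom{2r}{r}$. Our main result extends this to all $t$, and contains Theorem \ref{thm-fixed}. Throughout the paper, we write
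\[D(r,t)=\binom{rt+r-2}{r-1}.\]

\begin{theorem}\label{thm-main}
There is an absolute constant $c>0$ such that for all $r\ge 3$ and $t\ge 1$,
\[c\cdot D(r,t)\le v(r,t)\le \Big(3+\frac4t\Big)\cdot D(r,t).\]
\end{theorem}

The upper bound is smaller than $\binom{rt+r}{r}$ by a factor of order $t$.

Our starting point is the work of Pohoata, Sauermann and Zakharov \cite{psz} on the rainbow matching problem of Aharoni and Berger \cite{aharoni-berger}. They construct polynomially many perfect matchings on a small vertex set, in such a way that a few choices force any perfect matching in their union to repeat a color. We replace each color by a new vertex, shared by two edges of that color. These vertices are then the only obstruction to a larger matching, and so none of them can be removed by shrinking edges.

With this translation, the construction in \cite[Section 3]{psz} already gives the lower bound in Theorem \ref{thm-fixed} for $r\ge4$, though with a constant that decays rapidly in $r$. It does not reach rank three, since the rainbow problem for graphs has a linear answer. We therefore give a more flexible construction. It also adapts the mirror pairs of \cite[Section 4.4]{psz} and the counting of isolated tuples in \cite[Section 4.2]{psz}.

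For the upper bound, we split the vertex set into two parts. One part is handled by Bollob\'as' set-pair inequality. The other meets each edge at most once, and is handled by exterior algebra, a method that goes back to Lov\'asz \cite{lovasz-flats} and was applied to rainbow matchings in \cite{cst}. Similar splittings were used by Gy\'arf\'as, Lehel and Tuza \cite{glt} for $\tau$-critical hypergraphs, and by Abu-Khzam \cite{abu-khzam}, who obtained kernels with $O_r(t^{r-1})$ elements for the set packing problem.

The forcing idea also applies to a second conjecture that extrapolates from matchings in graphs. Given a list of independent sets in a graph, with repetitions allowed, an independent set is \emph{rainbow} if its vertices can be assigned to distinct members of the list containing them. Aharoni, Briggs, Kim and Kim \cite{abkk} showed that in a graph of maximum degree $\Delta\ge 1$, any $\Delta(n-1)+1$ independent sets of size $n$ have a rainbow independent set of size $n$. They conjectured that $\lceil(\Delta+1)/2\rceil(n-1)+1$ sets suffice, and Kim and Lew \cite{kim-lew} proved essentially this bound for claw-free graphs. In general, however, it is the upper bound that is nearly tight.

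\begin{theorem}\label{thm-independent}
If $\Delta$ is sufficiently large, and $n$ is sufficiently large in terms of $\Delta$, then some graph of maximum degree at most $\Delta$ has a list of at least $(\Delta-17)n$ independent sets of size $n$ with no rainbow independent set of size $n$.
\end{theorem}

\textit{Organization.} The upper bound in Theorem \ref{thm-main} is proved in Section \ref{sect-upper}. The lower bound is proved in Section \ref{sect-large} for $t\ge r$ and in Section \ref{sect-small} for $t<r$. Section \ref{sect-independent} contains the proof of Theorem \ref{thm-independent}.

\section{Upper bound}\label{sect-upper}

This section establishes the upper bound in Theorem \ref{thm-main}. Fix a $\nu$-critical hypergraph $H$ of rank at most $r$ with $\nu(H)=t$.

Given an edge $e$ and a vertex $v\in e$, a \emph{witness} for $(e,v)$ is a matching of size $t$ whose union meets $e$ exactly in $v$. A witness exists whenever $|e|\ge2$. Indeed, replacing $e$ by $e\setminus\{v\}$ creates a matching of size $t+1$, which must use the new edge. Its other $t$ edges avoid $e\setminus\{v\}$, and they meet $e$ because they form a maximum matching of $H$.

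We use two classical results.
\begin{itemize}
\item \emph{Bollob\'as' theorem} \cite{bollobas}. Let $A_1,\dots,A_m$ be sets of size at most $a$ and $B_1,\dots,B_m$ sets of size at most $b$, with $A_k\cap B_i=\emptyset$ if and only if $k=i$. Then $m\le\binom{a+b}{a}$.
\item \emph{Rado's theorem} \cite{rado}. Let $Z_1,\dots,Z_m$ be finite sets of vectors such that, for every $j$, any $j$ of them span a space of dimension at least $j$. Then there are linearly independent vectors $z_1\in Z_1,\dots,z_m\in Z_m$.
\end{itemize}

The bound follows by adding the estimates in the next two lemmas, applied with $I$ equal to the complement of $C$.

\begin{lemma}\label{lemma-core}
There is a set $C$ of at most $(2+4/t)D(r,t)$ vertices such that every edge has at least one vertex in $C$ and at most one vertex outside $C$.
\end{lemma}

\begin{proof}
We construct sets $C_r\subseteq C_{r-1}\subseteq\dots\subseteq C_2$ such that every edge has at most $j-1$ vertices outside $C_j$. Let $C_r$ be the union of a maximum matching. Every edge meets $C_r$, so this set has the required property.

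Now let $2\le j\le r-1$, and suppose that $C_{j+1}$ has been defined. Choose a maximal family of edges $e_1,\dots,e_m$ for which the sets $P_i=e_i\setminus C_{j+1}$ have size $j$ and are pairwise disjoint. By maximality, $C_j=C_{j+1}\cup P_1\cup\dots\cup P_m$ has the required property. Write
\[b_j=\binom{rt+r-j}{r-j+1}\qquad\text{for }2\le j\le r.\]

\begin{claim}
We have $m\le b_j$.
\end{claim}

\begin{proof}
For each $i$, choose $v_i\in P_i$ and let $W_i$ be the union of a witness for $(e_i,v_i)$. Let $\pi$ be the map that contracts each of $P_1,\dots,P_m$ to a single point and fixes all other vertices. Put
\[A_i=\pi(e_i)\qquad\text{and}\qquad B_i=\pi(W_i\setminus\{v_i\}).\]
Then $|A_i|\le r-j+1$ and $|B_i|\le rt-1$. The edge $e_i$ is a union of fibres of $\pi$ and is disjoint from $W_i\setminus\{v_i\}$, so $A_i\cap B_i=\emptyset$. For $k\ne i$, the edge $e_k$ meets $W_i$, because a witness is a maximum matching. Since $v_i\notin e_k$, this gives $A_k\cap B_i\ne\emptyset$. The claim now follows from Bollob\'as' theorem.
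\end{proof}

Note that $|C_r|\le rt=b_r$ and $b_2=D(r,t)$. For $2\le j\le r-1$, we have
\[\frac{b_{j+1}}{b_j}=\frac{r-j+1}{rt+r-j}\le\frac1{t+1}.\]
Hence $C=C_2$ satisfies
\[|C|\le\sum_{j=2}^r jb_j\le D(r,t)\sum_{j\ge2}\frac{j}{(t+1)^{j-2}}=\Big(2+\frac3t+\frac1{t^2}\Big)D(r,t).\qedhere\]
\end{proof}

\begin{lemma}\label{lemma-outside}
Let $I$ be a set of vertices such that every edge has at most one vertex in $I$ and at least one vertex outside $I$. Then $|I|\le D(r,t)$.
\end{lemma}

\begin{proof}
For each edge $e$ meeting $I$, let $S(e)$ consist of $e\setminus I$ together with $r-|e|$ new points that are used for no other edge. Thus $|S(e)|=r-1$.

Let $d=rt+r-2$. Assign vectors in $\mathbb R^d$ to all vertices and new points, such that any at most $d$ of these vectors are linearly independent. For a set $S$ of such points, let $z(S)$ be the exterior product of the corresponding vectors, in some fixed order. For sets of total size at most $d$, the product $z(S_1)\wedge\dots\wedge z(S_k)$ is non-zero if and only if $S_1,\dots,S_k$ are pairwise disjoint.

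For $J\subseteq I$, let $L(J)$ be the span of the vectors $z(S(e))$ over all edges $e$ meeting $J$. This is a subspace of $\bigwedge^{r-1}\mathbb R^d$, which has dimension $D(r,t)$. Suppose that $|I|>D(r,t)$. Then there is a minimal set $J\subseteq I$ with $\dim L(J)<|J|$. Fix $v\in J$. By minimality and Rado's theorem, there are edges $g_u\ni u$, for $u\in J\setminus\{v\}$, such that the $|J|-1$ vectors $z(S(g_u))$ are linearly independent. These vectors therefore form a basis of $L(J)$.

Take an edge $f_0\ni v$ and a witness $f_1,\dots,f_t$ for $(f_0,v)$. Order the witness so that $f_0,\dots,f_k$ are exactly those of the edges $f_0,\dots,f_t$ that meet $J$. As the witness covers $v$, we have $k\ge1$. Let $Q=f_{k+1}\cup\dots\cup f_t$. The sets $S(f_0),\dots,S(f_k),Q$ are pairwise disjoint, and their total size is at most $(k+1)(r-1)+(t-k)r\le d$. Hence
\[z(S(f_0))\wedge\dots\wedge z(S(f_k))\wedge z(Q)\ne0.\]
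Expanding the first $k+1$ factors in our basis, we find $u_0,\dots,u_k\in J\setminus\{v\}$ such that $S(g_{u_0}),\dots,S(g_{u_k}),Q$ are pairwise disjoint. In particular, $u_0,\dots,u_k$ are distinct. These vertices lie in none of the sets $S(g_{u_i})$, which avoid $I$, and they do not lie in $Q$, which avoids $J$. So $g_{u_0},\dots,g_{u_k},f_{k+1},\dots,f_t$ is a matching of size $t+1$, a contradiction.
\end{proof}

\section{Lower bound for large matching number}\label{sect-large}

We first describe a general construction, and then apply it to rank three and to larger ranks. From now on, $r\ge3$ and $s=r-1$.

\subsection{A general construction}

It is not necessary to construct a critical hypergraph directly. It is enough to find many vertices that have witnesses.

\begin{lemma}\label{lemma-survive}
Let $H$ be a hypergraph of rank at most $r$ with $\nu(H)=t$. Let $T$ be a set of vertices such that every $v\in T$ lies in an edge $e$ for which $(e,v)$ has a witness. Then $v(r,t)\ge|T|$.
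\end{lemma}

\begin{proof}
Replace edges by non-empty proper subsets, one at a time, for as long as this is possible without increasing the matching number. The result is a $\nu$-critical hypergraph $H'$ with $\nu(H')=t$, and every edge $f$ of $H$ contains an edge $f'$ of $H'$. Let $v\in T$, and let $f_1,\dots,f_t$ be a witness for $(e,v)$. If $v\notin e'$, then $e',f_1',\dots,f_t'$ are pairwise disjoint, which is impossible. So $v$ is a vertex of $H'$.
\end{proof}

Let $1\le p<s$ and $m\ge0$ be integers, and let $X$ be a set of size $mp+2s$. Let $\mathcal F$ be a hypergraph of rank at most $r$ with $\nu(\mathcal F)\le m$, in which every edge has exactly $p$ vertices in $X$. We call the edges of $\mathcal F$ \emph{fillers}. A \emph{gap} is the set of points of $X$ left uncovered by some matching of $m$ fillers. Every gap has size $2s$.

Consider a collection $\mathcal P$ of unordered pairs $\{A,B\}$ of disjoint $s$-subsets of $X$, in which no set belongs to two pairs. We call $\mathcal P$ \emph{forcing} if the following holds: whenever $A$ and $B$ each belong to some pair of $\mathcal P$, the set $A\cup B$ is a gap if and only if $\{A,B\}\in\mathcal P$.

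\begin{lemma}\label{lemma-forcing}
If $\mathcal P$ is forcing, then $v(r,m+1)\ge|\mathcal P|$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal P$ is non-empty. Introduce a new vertex $v_P$ for each $P=\{A,B\}\in\mathcal P$. Let $H$ consist of the fillers and of the edges $A\cup\{v_P\}$ and $B\cup\{v_P\}$ for all these pairs. Then $H$ has rank at most $r$.

Suppose that $H$ has a matching of size $m+2$. It consists of $m-k$ fillers and $k+2$ other edges, for some $k\ge0$. Counting vertices in $X$ gives
\[(m-k)p+(k+2)s\le mp+2s,\]
and since $p<s$, we get $k=0$. The two other edges therefore partition a gap. As $\mathcal P$ is forcing, they come from the same pair $P$. But then both contain $v_P$, a contradiction.

On the other hand, let $P=\{A,B\}\in\mathcal P$. Take $m$ disjoint fillers with gap $A\cup B$, together with the edge $B\cup\{v_P\}$. This is a matching of size $m+1$ whose union meets $A\cup\{v_P\}$ exactly in $v_P$. So $\nu(H)=m+1$, and Lemma \ref{lemma-survive} applies to the vertices $v_P$.
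\end{proof}

In the next two subsections, $X$ is divided into \emph{mirror pairs} $\{x,\bar x\}$. For $A\subseteq X$ we write $\bar A=\{\bar x: x\in A\}$.

\subsection{Rank three}

\begin{theorem}\label{thm-three}
For every $\ell\ge1$, there is a $3$-uniform $\nu$-critical hypergraph with matching number $4\ell-3$ and more than $2\ell^2$ vertices.
\end{theorem}

\begin{proof}
Here $s=2$, and we take $p=1$ and $m=4(\ell-1)$. Let $X$ consist of two \emph{ladders}, each formed by $\ell$ mirror pairs. Then $|X|=4\ell=mp+2s$.

Consider one ladder, with pairs $\{x_1,\bar x_1\},\dots,\{x_\ell,\bar x_\ell\}$. For each $1\le i<\ell$, take four new vertices $a,b,c,d$ and the four fillers
\[\{a,b,x_i\},\qquad\{c,d,\bar x_i\},\qquad\{b,c,x_{i+1}\},\qquad\{d,a,\bar x_{i+1}\}.\]
We call these four fillers a \emph{switch}. Do the same for the other ladder. A matching contains at most two fillers of each switch, so $\nu(\mathcal F)\le m$. If it contains two, then they cover either the $i$-th or the $(i+1)$-th mirror pair.

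It follows that every gap consists of one mirror pair from each ladder. Every such set is a gap: to omit the $h$-th pair of a ladder, let the $i$-th switch cover the $i$-th pair for $i<h$, and the $(i+1)$-th pair for $i\ge h$.

Let $\mathcal P$ consist of all pairs $\{A,\bar A\}$, where $A$ has one point in each ladder. The only gap containing such a set $A$ is $A\cup\bar A$. Thus $\mathcal P$ is forcing, and $|\mathcal P|=2\ell^2$. The hypergraph $H$ from the proof of Lemma \ref{lemma-forcing} is $3$-uniform, has matching number $m+1=4\ell-3$, and has more than $2\ell^2$ vertices.

It remains to check that $H$ itself is $\nu$-critical. For this, it suffices to find, for every edge $e$ and every $u\in e$, a matching of size $m+1$ avoiding $e\setminus\{u\}$.

First let $e=\{x,y,v_P\}$. The case $u=v_P$ was treated in Lemma \ref{lemma-forcing}, so by symmetry let $u=y$. Take $m$ fillers with gap $\{x,\bar x,y,\bar y\}$, and add the edge containing $\{\bar x,y\}$. This edge avoids both $x$ and $v_P$.

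Now let $e$ be a filler, say $e=\{a,b,x_i\}$; the other three fillers of a switch are symmetric. Using two fillers from every other switch, we can cover all of $X$ except $x_i,\bar x_i,x_{i+1},\bar x_{i+1}$ and one pair $y,\bar y$ of the other ladder. Add the filler of the remaining switch that contains $\{c,d\}$, $\{d,a\}$ or $\{b,c\}$, according as $u$ is $x_i$, $a$ or $b$. In each case this filler avoids $e\setminus\{u\}$. Moreover, there remain uncovered points $w\in\{x_i,\bar x_i\}$ and $w'\in\{x_{i+1},\bar x_{i+1}\}$ outside $e\setminus\{u\}$. The edges containing $\{w,y\}$ and $\{w',\bar y\}$ come from different pairs of $\mathcal P$, so they are disjoint. Adding them gives the required matching.
\end{proof}

Adding a disjoint edge of size one shows that $v(r,t)$ is increasing in $t$. Taking $\ell=\lceil t/4\rceil$, we obtain
\begin{equation}\label{eq-three}
v(3,t)\ge \frac{t^2}{8}\ge\frac{D(3,t)}{48}\qquad\text{for all }t\ge1.
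\end{equation}

\subsection{Larger ranks}

For $r\ge4$, a single filler has room for whole mirror pairs, and switches are not needed.

\begin{theorem}\label{thm-large}
For all $t\ge r\ge4$, we have $v(r,t)\ge\frac12e^{-11}D(r,t)$.
\end{theorem}

\begin{proof}
Let $m=t-1$, and let $p$ be the even number in $\{r-3,r-2\}$. Let $X$ consist of $h=mp/2+s$ mirror pairs, and take $m$ further vertices, called \emph{tokens}. The fillers are all sets consisting of one token and $p/2$ mirror pairs. Then $\nu(\mathcal F)\le m$, and the gaps are exactly the unions of $s$ mirror pairs.

Let $\mathcal P$ consist of all pairs $\{A,\bar A\}$, where the $s$ points of $A$ lie in distinct mirror pairs. Again the only gap containing $A$ is $A\cup\bar A$, so $\mathcal P$ is forcing. Lemma \ref{lemma-forcing} gives
\[v(r,t)\ge 2^{s-1}\binom hs\ge\frac{(mp)^s}{2\cdot s!}.\]
Since $D(r,t)\le(r(t+1))^s/s!$, we conclude that
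\[\frac{v(r,t)}{D(r,t)}\ge\frac12\Big(\frac{r-3}{r}\Big)^{r-1}\Big(\frac{t-1}{t+1}\Big)^{r-1}\ge\frac12\cdot e^{-9}\cdot e^{-2}.\qedhere\]
\end{proof}

\section{Lower bound for small matching number}\label{sect-small}

When $t$ is much smaller than $r$, most $s$-subsets of $X$ contain a mirror pair, so the previous construction is wasteful. In this range we choose the fillers at random.

\begin{theorem}\label{thm-small}
For all $r\ge60$ and $1\le t<r$, we have $v(r,t)\ge D(r,t)/288$.
\end{theorem}

Together with \eqref{eq-three} and Theorem \ref{thm-large}, this covers all but finitely many pairs $(r,t)$. Since $v(r,t)\ge1$ always holds, the lower bound in Theorem \ref{thm-main} follows.

\begin{proof}[Proof of Theorem \ref{thm-small}]
Let $m=t-1$ and $p=r-2$, so that $|X|=mp+2s=rt+r-2t$. If $m=0$, then $X$ is the only gap. The $D(r,1)/2$ partitions of $X$ into two $s$-sets then form a forcing collection, and we are done. So assume that $m\ge1$.

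For $0\le j\le m$, let
\[N_j=\frac{(jp+s)!}{s!\,(p!)^j}\]
be the number of ordered partitions of a set of size $jp+s$ into one $s$-set and $j$ sets of size $p$. Define $q\in(0,1)$ by $N_mq^m=1/8$.

\begin{claim}\label{claim-sum}
We have $\sum_{j=1}^m\binom mjN_jq^j\le1/4$.
\end{claim}

\begin{proof}
The term with $j=m$ equals $1/8$, so we may assume that $m\ge2$. Let $a_j=\ln N_j$. We have $a_0=0$ and $N_j/N_{j-1}=\binom{jp+s}{p}$. For $1\le j\le m-1$, using $\ln(1+x)\ge x/(1+x)$ and $s\le 2p$, we get
\[a_{j+1}-2a_j+a_{j-1}\ge p\ln\Big(1+\frac p{jp+s}\Big)\ge\frac{p^2}{(j+1)p+s}\ge\frac p{m+2}.\]
So the sequence $a_j+\frac{p}{2(m+2)}j(m-j)$ is convex. Writing $k=\min(j,m-j)$, it follows that
\[a_j-\frac jm a_m\le-\frac{p}{2(m+2)}\,j(m-j)\le-\frac{pk}8.\]
As $q\le N_m^{-1/m}$ and $\binom mj\le r^k$, the $j$-th term of the sum is at most $(re^{-(r-2)/8})^k$. For $r\ge60$, this is at most $20^{-k}$. Hence the terms with $1\le j\le m-1$ add up to at most $2/19<1/8$.
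\end{proof}

Take $m$ tokens $w_1,\dots,w_m$ outside $X$. For each $i$ and each $p$-subset $Y\subseteq X$, include $Y\cup\{w_i\}$ in $\mathcal F$ with probability $q$, independently of all other choices. Then $\nu(\mathcal F)\le m$.

A \emph{scheme} is an ordered partition $(A,B,Y_1,\dots,Y_m)$ of $X$ with $|A|=|B|=s$ and $|Y_i|=p$ for all $i$. It is \emph{present} if all the sets $Y_i\cup\{w_i\}$ are fillers. A present scheme is \emph{isolated} if no other present scheme has the same first entry or the same second entry. There are $\binom{|X|}{s}N_m$ schemes, and each is present with probability $q^m$.

Condition on a given scheme $(A,B,Y_1,\dots,Y_m)$ being present. Any other scheme $(A,B',Y_1',\dots,Y_m')$ has $Y_i'\ne Y_i$ for a non-empty set $J$ of indices. The sets $B'$ and $Y_i'$ for $i\in J$ then partition $B\cup\bigcup_{i\in J}Y_i$. So for a given $J$ of size $j$ there are at most $N_j$ such schemes, and each has conditional probability $q^j$ of being present. By Claim \ref{claim-sum}, the conditional probability that at least one of these other schemes is present is at most $1/4$. The same bound holds for the second entry. The expected number of isolated schemes is therefore at least $\frac1{16}\binom{|X|}{s}$. Fix an outcome with at least this many.

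Let $\mathcal P$ consist of the pairs $\{A,B\}$ formed by the first two entries of isolated schemes. Exchanging these entries preserves both presence and isolation. Hence no set belongs to two pairs, and each pair comes from exactly two isolated schemes. For $\{A,B\}\in\mathcal P$, the set $A\cup B$ is a gap. If $A\cup B'$ is also a gap for some $s$-set $B'$, then some present scheme begins with $(A,B')$, and isolation gives $B'=B$. Thus $\mathcal P$ is forcing, and Lemma \ref{lemma-forcing} yields $v(r,t)\ge\frac1{32}\binom{|X|}{s}$. Finally,
\[\frac{\binom{|X|}{s}}{D(r,t)}=\prod_{i=0}^{r-2}\Big(1-\frac{2t-2}{rt+r-2-i}\Big)\ge\Big(1-\frac2r\Big)^{r-1}\ge\frac19.\qedhere\]
\end{proof}

\section{Rainbow independent sets}\label{sect-independent}

Here a small set of selector vertices forces every large independent set to contain a group of vertices that has too few colors.

\begin{proof}[Proof of Theorem \ref{thm-independent}]
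Let $g=\Delta-2$, $k=\lfloor\Delta/6\rfloor$, $a=\Delta-2-3k$ and $N=ka+g-2$. Note that $2\le a\le g$. We define a graph $G$ as follows.
\begin{itemize}
\item[(i)] Take vertices $(b,i,j)$ for $1\le b\le k$, $i\in\mathbb Z_g\cup\{*\}$ and $1\le j\le a$. For fixed $b$ and $j$, these $g+1$ vertices form a clique, called a \emph{column}. For fixed $b$ and $i\in\mathbb Z_g$, the $a$ vertices $(b,i,j)$ form the \emph{row} $R_{b,i}$. The vertices $(b,*,j)$ are called \emph{spare}.
\item[(ii)] Take \emph{selectors} $y_{b,i}$ for $1\le b\le k$ and $i\in\mathbb Z_g$, and selectors $y_{0,i}$ for exactly $g-2$ values of $i\in\mathbb Z_g$. Join $y_{b,i}$ to $y_{b',i'}$ whenever $b\ne b'$ and $i-i'\in\{0,1,-1\}$.
\item[(iii)] For $b\ge1$, join $y_{b,i}$ to all vertices of $R_{b,i}$, and join $(b,*,j)$ to $y_{b,j}$ and $y_{b,j+1}$, reading these indices modulo $g$.
\end{itemize}
Vertices in columns have degree at most $g+2$, and selectors have degree at most $a+2+3k$. So $G$ has maximum degree at most $\Delta$.

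\begin{claim}\label{claim-row}
Every independent set in $G$ with more than $N$ vertices contains a whole row.
\end{claim}

\begin{proof}
There are $ka$ columns, so such a set contains at least $g-1$ selectors. By (ii), their second indices are distinct, and thus form a cyclic interval in $\mathbb Z_g$. Again by (ii), the selectors all have the same first index $b$, and $b\ne0$ since there are at least $g-1$ of them. They exclude all the spare vertices $(b,*,j)$. If there are $g$ selectors, they also exclude all the rows $R_{b,i}$, and the set has size at most $(k-1)a+g\le N$. So there are exactly $g-1$ selectors, and the set meets every column. It therefore contains the one row $R_{b,i}$ that these selectors do not exclude.
\end{proof}

The spare vertices and the selectors $y_{0,i}$ form an independent set $O$ of size $N$. For each row $R_{b,i}$, let $I_{b,i}$ consist of this row, the selectors $y_{b,i'}$ with $i'\ne i$, and the spare vertices $(b',*,j)$ with $b'\ne b$. This is an independent set of size $N+1$ that meets no other row.

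Write $n-1=uN+\rho$ with $0\le\rho<N$, and take $u$ disjoint copies of $G$ together with $\rho$ isolated vertices. For each row of each copy, take the corresponding set $I_{b,i}$, the set $O$ in every other copy, and all the isolated vertices. This is an independent set of size $n$, and we put it on our list $a-1$ times.

Any independent set of size $n$ has more than $N$ vertices in some copy of $G$. By Claim \ref{claim-row}, it contains a row. The $a$ vertices of this row lie in only $a-1$ members of the list, so the set is not rainbow. The list has length $ukg(a-1)$. Moreover, $uN\ge n-N$, and
\[\frac{kg(a-1)}{N}\ge g\Big(1-\frac1a-\frac{g}{ka}\Big)=\Delta-16-o(1)\]
as $\Delta\to\infty$. This proves the theorem.
\end{proof}

The construction already refutes the conjecture for $\Delta=23$ and $n=56$. There it gives $693$ sets, while the conjecture asserts that $661$ suffice.

\section{Concluding remarks}

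We have determined the largest number of vertices of a $\nu$-critical hypergraph up to an absolute constant factor, for all ranks and matching numbers. We made no attempt to optimize the constants. It would be interesting to know whether $v(r,t)/t^{r-1}$ converges for fixed $r$, and to find the limit. For $r=3$, our results place this ratio between $1/8$ and $27/2+o(1)$.

For $r\ge4$, our lower bounds use edges of different sizes, as Problem \ref{problem} permits. We have not determined whether the same order of magnitude is attained by $r$-uniform $\nu$-critical hypergraphs in these ranks.

Finally, we do not know the smallest $\Delta$ for which the conjecture of Aharoni, Briggs, Kim and Kim fails. It holds for $\Delta\le2$ \cite{abkk}.

\begin{thebibliography}{99}

\bibitem{abu-khzam} F. N. Abu-Khzam, An improved kernelization algorithm for $r$-Set Packing, \emph{Inform. Process. Lett.} 110 (2010), 621--624.

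\bibitem{aharoni-berger} R. Aharoni and E. Berger, Rainbow matchings in $r$-partite $r$-graphs, \emph{Electron. J. Combin.} 16 (2009), R119.

\bibitem{abkk} R. Aharoni, J. Briggs, J. Kim and M. Kim, Rainbow independent sets in certain classes of graphs, \emph{J. Graph Theory} 104 (2023), 557--584.

\bibitem{bollobas} B. Bollob\'as, On generalized graphs, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 447--452.

\bibitem{erdos-lovasz} P. Erd\H{o}s and L. Lov\'asz, Problems and results on 3-chromatic hypergraphs and some related questions, in \emph{Infinite and Finite Sets}, North-Holland, 1975, 609--627.

\bibitem{furedi} Z. F\"uredi, Matchings and covers in hypergraphs, \emph{Graphs Combin.} 4 (1988), 115--206.

\bibitem{gallai} T. Gallai, Neuer Beweis eines Tutte'schen Satzes, \emph{Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 135--139.

\bibitem{glt} A. Gy\'arf\'as, J. Lehel and Zs. Tuza, Upper bound on the order of $\tau$-critical hypergraphs, \emph{J. Combin. Theory Ser. B} 33 (1982), 161--165.

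\bibitem{kim-lew} M. Kim and A. Lew, Complexes of graphs with bounded independence number, \emph{Israel J. Math.} 249 (2022), 83--120.

\bibitem{lovasz} L. Lov\'asz, On minimax theorems of combinatorics (in Hungarian), \emph{Mat. Lapok} 26 (1975), 209--264.

\bibitem{lovasz-flats} L. Lov\'asz, Flats in matroids and geometric graphs, in \emph{Combinatorial Surveys}, Academic Press, 1977, 45--86.

\bibitem{cst} D. Munh\'a Correia, B. Sudakov and I. Tomon, Flattening rank and its combinatorial applications, \emph{Linear Algebra Appl.} 625 (2021), 113--125.

\bibitem{psz} C. Pohoata, L. Sauermann and D. Zakharov, Sharp bounds for rainbow matchings in hypergraphs, arXiv:2212.07580.

\bibitem{rado} R. Rado, A theorem on independence relations, \emph{Quart. J. Math.} 13 (1942), 83--89.

\bibitem{tuza} Zs. Tuza, Critical hypergraphs and intersecting set-pair systems, \emph{J. Combin. Theory Ser. B} 39 (1985), 134--145.

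\end{thebibliography}
\end{document}
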